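# Einstein-Gauss-Bonnet black strings at arbitrary $\alpha$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uniform black strings in the Einstein-Gauss-Bonnet theory have been known only from numerics and from expansions in limiting regimes. We prove that in every dimension $d=n+4\ge6$, for every positive coupling and every horizon radius, there is exactly one such black string, and that its tension is positive. The proof also controls the error of the large $\alpha$ approximation. For $d\ge7$, we obtain the first correction to the mass, tension, temperature and entropy in terms of two explicit integrals. It shows that the relative tension overshoots its limiting value $1/(n-1)$. For $d=6$, we prove that the black strings converge to a boost-invariant string of positive mass.

## I. Introduction

In general relativity (GR), a black string is obtained by adding a flat direction to a black hole. This construction also works in the pure Gauss-Bonnet (GB) theory [1]. It fails in the Einstein-Gauss-Bonnet (EGB) theory, whose Lagrangian is

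$$
\frac1{16\pi G}\left[R+\alpha_{\rm GB}\left(R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\right)\right].
$$

EGB black strings were constructed numerically for $d=5$ [2,3] and for $5\le d\le10$ [4]. Brihaye, Delsate and Radu [4] conjectured that they exist in all higher dimensions, and saw no upper bound on the coupling for $d>5$. Analytic results are available at small coupling [3,4] and at large $d$ [5].

Suzuki and Tomizawa [6] studied the regime of large $\alpha$, where $\alpha$ is the coupling in units of the horizon radius. They matched a GB region to a GR region through a transition region. This gave the leading terms of the physical quantities for $d\ge7$, and scaling estimates for $d=6$. They also predicted corrections of order $\alpha^{-(n-2)/(n+2)}$, whose coefficients they fitted to numerical data.

To our knowledge, existence at finite coupling has not been proved. The difficulty is that a coefficient of the highest derivatives in the field equation could vanish outside the horizon. In this article, we exclude this by finding an invariant region of the radial flow. We obtain three results:

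1. existence, uniqueness and positive tension for all $\alpha>0$ and $d\ge6$ (Theorem 1);
2. the next-to-leading order at large $\alpha$ for $d\ge7$, with an error bound (Theorem 2);
3. the limiting geometry for $d=6$ (Theorem 3).

Section II reduces the field equation to a dynamical system. Section III treats finite $\alpha$. Sections IV and V treat large $\alpha$ for $n>2$ and $n=2$, and section VI is a summary. Two appendices contain supporting calculations.

## II. Setup

Let $d=n+4$, $n\ge2$, $m:=n+1$ and $\alpha_{\rm GB}>0$. We consider

$$
ds^2=-b\,dt^2+\frac{dr^2}{f}+a\,d\chi^2+r^2d\Omega_{m}^2=-U^2dt^2+d\rho^2+V^2d\chi^2+r^2d\Omega_m^2 ,
$$

with $\chi\sim\chi+L$. A *black string* is a solution on $\rho\ge0$ for which $U/\rho$, $V$ and $r$ are smooth positive functions of $\rho^2$, and which has the differentiable asymptotic form

$$
b\simeq1-\frac{c_t}{r^n},\qquad a\simeq1+\frac{c_\chi}{r^n},\qquad f\simeq1-\frac{c_t-c_\chi}{r^n}\qquad(r\to\infty).\tag{1}
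$$

The horizon radius is $r_0=r(0)$. We do not assume that $r(\rho)$ is monotonic.

We use units with $4n\alpha_{\rm GB}=1$. The dimensionless coupling of ref. [6] is then

$$
\alpha:=\frac{n(n-1)\alpha_{\rm GB}}{r_0^2}=\frac{n-1}{4r_0^2}.
$$

The mass, tension, relative tension, temperature and entropy are [4]

$$
M=\frac{\Omega_mL(mc_t-c_\chi)}{16\pi G},\qquad{\cal T}=\frac{\Omega_m(c_t-mc_\chi)}{16\pi G},\qquad N=\frac{{\cal T}L}{M},
$$

$$
T_{\rm H}=\frac{U'(0)}{2\pi},\qquad S=\frac{\Omega_mLr_0^m}{4G}\Big(1+\frac{m}{2r_0^2}\Big)V(0),
$$

where a prime denotes $d/d\rho$.

### A. Field equation

Introduce

$$
\psi=\frac{1-f}{r^2},\quad P=\frac f{r^2},\quad x=\frac{r'U'}{rU},\quad y=\frac{r'V'}{rV},\quad z=\frac{r''}r,\quad s=\frac{U'V'}{UV},
$$

so that $xy=Ps$. We also use the following polynomials in $\psi$:

$$
u=1+\tfrac{n-1}2\psi,\qquad w=u+\psi,\qquad Q=1+\tfrac{n-2}2\psi+\tfrac{n(n-1)}8\psi^2,
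$$

$$
\Pi=\frac{(n-1)w^2+n+3}{2m},\qquad c=\frac{n(n-1)w^2-(n+2)(n+3)}{2m}.
$$

They satisfy $mQ+uw=(n-1)w^2-c=(n+2)\Pi$ and $2w\,dQ/d\psi=mQ+c$.

In terms of $(\xi,\eta,\zeta):=(u-x,\,u-y,\,u-z)$, the EGB equation takes the symmetric form (appendix A)

$$
ws=m(\xi\eta-Q),\qquad w\frac{U''}U=m(\xi\zeta-Q),\qquad w\frac{V''}V=m(\eta\zeta-Q),\tag{2}
$$

$$
F(\xi,\eta,\zeta):=3m\,\xi\eta\zeta-(n-1)w(\xi\eta+\eta\zeta+\zeta\xi)+c(\xi+\eta+\zeta-w)=0.\tag{3}
$$

The coefficient that must not vanish is

$$
D(\xi,\eta):=\partial_\zeta F=3m\,\xi\eta-(n-1)w(\xi+\eta)+c .
$$

We write $D$ for $D(\xi,\eta)$. Expanding around $\zeta=w$ gives

$$
F=-(z+\psi)D+(n+2)\left[2w\xi\eta-\Pi(\xi+\eta)\right].\tag{4}
$$

Let a dot denote $d/d\tau$, where $\tau=\ln r$. Then

$$
\dot\psi=-2(z+\psi),\qquad\dot P=2(z-P),\qquad\dot x=\frac{m(\xi\zeta-Q)}w-x-\frac{x(x-z)}P .\tag{5}
$$

Here $z$ is determined by $F=0$, and the first of eqs. (2) gives

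$$
y=\frac{mP(u\xi-Q)}{wx+mP\xi},\qquad\text{that is,}\qquad\eta=\frac{wx\,u+mP\xi\,(Q/\xi)}{wx+mP\xi}.\tag{6}
$$

Conversely, a solution of eq. (5) with $P$, $D$ and $wx+mP\xi$ positive solves the full EGB equation (appendix A). Its metric follows from

$$
r^{-2}=\psi+P,\qquad f=r^2P,\qquad\frac{d\ln a}{d\tau}=\frac{2y}P,\qquad\frac{d\ln(b/f)}{d\tau}=\frac{2(x-z)}P.\tag{7}
$$

### B. Running mass and tension

Define

$$
{\cal A}=r^{n+2}(w\eta-\Pi),\qquad{\cal B}=r^{n+2}(w\xi-\Pi).
$$

These extend the two integration constants of the transition region in ref. [6] to the whole spacetime. Equation (5) and its analogue for $y$ give

$$
\dot{\cal A}=r^{n+2}w\,\frac{y(y-z)}P,\qquad\dot{\cal B}=r^{n+2}w\,\frac{x(x-z)}P .\tag{8}
$$

The last two of eqs. (2) also give

$$
r^mw\,(U'V-UV')={\rm const}.\tag{9}
$$

This is the first integral behind the Smarr formula $M={\cal T}L+T_{\rm H}S$ of ref. [4]. It shows that the flow preserves the sign of $x-y$.

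## III. EGB black strings at finite $\alpha$

### A. A region where the equation is regular

Put $e:=\Pi/w$. For $\psi>0$ and $n\ge2$, the three quantities

$$
\Pi-Q=\tfrac12\psi+\tfrac{n-1}8\psi^2,\qquad u^2-Q=\tfrac n2\psi+\tfrac{(n-1)(n-2)}8\psi^2,
$$

$$
wQ-u\Pi=\tfrac12\psi\left[1+\tfrac{n-5}4\psi+\tfrac{n^2-1}8\psi^2\right]
$$

are positive. Hence $e<Q/u<u<w$ and $Q/e<w$. Define the region

$$
{\cal R}:\qquad\psi>0,\quad P>0,\quad e<\xi<u,\quad y\le x .
$$

By eq. (6), $\eta$ is a weighted mean of $u$ and $Q/\xi$ in $\cal R$. Thus $(\xi,\eta)$ lies in the box $[e,u]\times[Q/u,w]$.

The function $D$ is affine in each argument. Its values at the corners of the larger square $[e,w]^2$ are

$$
D(w,w)=(n+2)(2w^2-\Pi)>0,\qquad D(e,w)=D(w,e)=(n+2)\Pi>0,
$$

$$
D(e,e)=\frac{(n^2-4)w^4+3(w^2-n-3)^2}{4mw^2}\ge0.\tag{10}
$$

So $D>0$ on the square, except possibly at $(e,e)$, which is outside the box. At $\psi=0$ the box is a point, and $D=n+2$ there. Therefore $D$ has a positive lower bound on the box for any bounded range of $\psi\ge0$. On such a range, eq. (4) gives

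$$
z+\psi\ge0,\qquad x,y,z={\cal O}(\psi),\qquad z=n\psi-x-y+{\cal O}(\psi^2),\tag{11}
$$

and the inequality is strict for $\psi>0$.

By eq. (4) and the symmetry of $F$, we have $F(e,w,e)=0$. Changing one argument at a time, we find

$$
-D\,(x-z)=F(\xi,\eta,\xi)=-(w-\eta)D(e,e)+(\xi-e)\left[D+D(e,\eta)\right].
$$

Since ${\cal B}=r^{n+2}w(\xi-e)$, eq. (8) becomes

$$
\dot{\cal B}=\frac xP\left[r^{n+2}w(w-\eta)\frac{D(e,e)}D-\Big(1+\frac{D(e,\eta)}D\Big){\cal B}\right].\tag{12}
$$

The source term is nonnegative. This is what keeps an orbit inside $\cal R$.

### B. Horizon

At a horizon, $P=y=0$, $z=x$ and $\psi=r_0^{-2}$. Equation (3) becomes the quadratic equation $\varphi(\xi):=F(\xi,u,\xi)=0$. We have $d\varphi/d\xi=2D(\xi,u)>0$ on $[e,u]$, and

$$
\varphi(e)=-\psi D(e,e)\le0,
$$

$$
\varphi(u)=n(n+2)\psi+\tfrac34(n-1)^2(n+2)\psi^2+\tfrac18mn(n-1)(n-2)\psi^3>0.\tag{13}
$$

Hence there is a simple root $\xi_0\in[e,u)$ with $D>0$. The other root has $D<0$. In particular, the discriminant

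$$
\Delta:=\left[c-(n-1)uw\right]^2+c\,\psi\left[6+2(n-1)w\right]\tag{14}
$$

is positive for all $\psi>0$. As a check, $64\Delta$ is the polynomial under the square root in eq. (3.9) of ref. [4].

We use the Briot-Bouquet theorem [7]. Let ${\cal G}$ be analytic with ${\cal G}(0,0)=0$, and suppose that no eigenvalue of $\partial_W{\cal G}(0,0)$ is a positive integer. Then $P\,dW/dP={\cal G}(P,W)$ has a unique power series solution with $W(0)=0$. The series converges and depends analytically on parameters.

This is also the only smooth solution with $W(0)=0$. Indeed, the difference of two such solutions vanishes to all orders at $P=0$, while its norm divided by a large power of $P$ is nonincreasing.

Put $x_0=u-\xi_0>0$ and $W=(\psi-r_0^{-2},\,x-x_0)$. With $P$ as the independent variable, eq. (5) has this form. At $P=0$, the right-hand side is $\big(0,\,-x(x-z)/2z\big)$. The symmetry of $F$ gives $\partial z/\partial x=-1$ at the horizon, so the eigenvalues are $0$ and $-1$. We therefore obtain an analytic local solution. Both $y/P$ and $(x-z)/P$ are analytic on it, so eq. (7) gives a regular horizon.

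If $\xi_0>e$, this orbit enters $\cal R$ at once. The case $\xi_0=e$ occurs only for $n=2$ and $w^2=5$. In that case, the source in eq. (12) is positive just outside the horizon, because $w$ strictly decreases. Thus $\dot{\cal B}>0$ wherever ${\cal B}\le0$ near the horizon. Together with ${\cal B}(r_0)=0$, this forces ${\cal B}>0$, and the orbit again enters $\cal R$.

### C. Continuation to infinity

Consider any orbit that lies in $\cal R$ on a finite interval $[\tau_1,\tau_2)$. Below, $C$ denotes various positive constants.

1. By eq. (11), $-C\psi\le\dot\psi\le0$. So $\psi$ is bounded above and away from zero. Also $P<r^{-2}$.
2. The function $h=U'/U=x/\sqrt P>0$ obeys $h'=U''/U-h^2$, and $U''/U$ is bounded by eq. (2). So $h$ is bounded.
3. If $x\le(u^2-Q)/2u$, eq. (6) gives $x\ge y\ge P/C$.
4. If $P$ is small enough, then $x$ and $y$ are small by steps 2 and 3. Then $z$ is close to $\varphi(u)/D(u,u)>0$, and $\dot f=2r^2z>0$. So $P$ is bounded away from zero, and by step 3 so is $x$.
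5. Equation (12) gives $\dot{\cal B}\ge-C(x/P){\cal B}$. So $\xi-e$ is bounded away from zero.

The condition $y\le x$ is preserved by eq. (9). The orbit therefore extends past $\tau_2$ inside $\cal R$, and it exists for all larger $r$.

### D. GR region

Since $P>0$, we have $\psi<r^{-2}\to0$. If $y\le0$, then $x+y<u-e=m\psi/2+{\cal O}(\psi^2)$. If $y>0$, then $s>0$, and eq. (2) gives $x+y\le n\psi/2+{\cal O}(\psi^2)$. In both cases, $z\ge(n-1)\psi/2-C\psi^2$ by eq. (11).

Hence $q:=1-f=r^2\psi$ satisfies $\dot q=-2r^2z\le-q/2$ at large $r$, and $q\to0$. It follows that $s={\cal O}(q\psi)$. Equations (2) and (11) then give

$$
x+y=\tfrac n2\psi+{\cal O}(q\psi),\qquad\dot q=-nq+{\cal O}(q^2).
$$

Thus $r^nq$ converges. By eq. (8), $\dot{\cal A}$ and $\dot{\cal B}$ are ${\cal O}(r^{-n})$. So $\cal A$ and $\cal B$ converge, and hence so do $r^{n+2}x$ and $r^{n+2}y$. After rescaling $t$ and $\chi$, eq. (7) gives the asymptotic form (1), with

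$$
M=\frac{\Omega_mL}{8\pi G}{\cal A}_\infty,\qquad{\cal T}=\frac{\Omega_m}{8\pi G}{\cal B}_\infty .
$$

Since $x/P={\cal O}(r^{-n})$ is integrable in $\tau$, step 5 gives ${\cal B}_\infty>0$. These estimates are uniform for nearby orbits, so the asymptotic data depend continuously on the initial point in $\cal R$.

### E. Uniqueness

Now take an arbitrary black string. The constant (9) is positive at the horizon, so $w>0$ everywhere. We show that $D$ cannot vanish.

At a point where $D=0$, the equations $D=F=0$ are linear in $\xi\eta$ and $\xi+\eta$. With $\delta:=3mc-(n-1)^2w^2$, they imply

$$
\delta\,\xi\eta=c\left[(n-1)w^2-c\right],\qquad\delta\,(\xi+\eta)=2(n+2)cw .
$$

Substituting into $xy=(u-\xi)(u-\eta)$ and into eq. (2), we find $\delta\,xy=-\Delta$ and $\delta\,ws=m\Theta$, where

$$
\Theta=\frac{n+2}{2m^2}\Big[2(n-1)w^3+(n-1)(n-2)(n+3)w^2-6(n+3)w+(n+2)(n+3)^2\Big].
$$

The relation $xy=Ps$ then requires $w\Delta+mP\Theta=0$.

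However, $\Theta>0$, since $2w^3+4(n+3)^2\ge6(n+3)^{4/3}w$ by the arithmetic-geometric mean inequality. We showed above that $\Delta>0$ for $w>1$. For $0<w\le1$, we have $c<0$, $u>0$ and $\psi\le0$, so $\Delta>0$ by eq. (14). As $P\ge0$, this is a contradiction.

Since $D\to n+2$ at infinity, $D$ is positive everywhere. The horizon root is therefore $\xi_0$, and the solution is the one constructed above. The Smarr formula gives $M>{\cal T}L$. We have proved the following.

**Theorem 1.** *For every $n\ge2$, $\alpha_{\rm GB}>0$, $r_0>0$ and $L>0$, there is exactly one black string. It is analytic, $0<f<1$ outside the horizon, and $b$ is strictly increasing. Its tension is positive, and $0<N<1$.*

## IV. Large $\alpha$: $n>2$ cases

Put $\varepsilon:=\alpha^{-\frac{n-2}{n+2}}$. Constants in this section are independent of $\alpha$, and $A\asymp B$ means that $A/B$ lies between two positive constants. For $n>2$, the corner values in section III A give $D\asymp w^2$ on the whole square. Hence $x,y,z={\cal O}(\psi)$ uniformly for all $\psi>0$.

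### A. GB region

In the variables $r_0^2(\psi,P,x)$, the system (5) and its horizon data are analytic in the parameter $r_0^2$ at $r_0=0$. The solution at $r_0=0$ is the pure GB string [1],

$$
f=1-(r_0/r)^{\frac{n-2}2},\qquad x=z=\tfrac{n-2}4\psi,\qquad y=0,
$$

for which

$$
{\cal A}={\cal A}_0:=\tfrac m2\alpha r_0^n,\qquad{\cal B}={\cal B}_0:=\frac{{\cal A}_0}{n-1}.
$$

Fix a large number $\Lambda$. By analytic dependence on the parameter, on $r_0\le r\le\Lambda r_0$ we have

$$
\frac yP,\quad\frac{x-z}P,\quad\frac{\cal A}{{\cal A}_0}-1,\quad\frac{\cal B}{{\cal B}_0}-1={\cal O}(\alpha^{-1}).\tag{15}
$$

### B. Transition region

With $Z={\cal A}/r^{n+2}$ and $\lambda={\cal B}/{\cal A}$, the first of eqs. (2) reads

$$
\lambda Z^2+(1+\lambda)\Pi Z=w^2Q-\Pi^2+\frac{w^3s}m,\tag{16}
$$

where

$$
w^2Q-\Pi^2=\tfrac{n+2}2\psi+\tfrac{3(n-1)(n+2)}8\psi^2+\tfrac{m(n^2-3)}8\psi^3+\tfrac{m^3(n-1)}{64}\psi^4\asymp\psi w^3 .
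$$

Setting $s=0$, ${\cal A}={\cal A}_0$ and ${\cal B}={\cal B}_0$ gives the algebraic transition curve of ref. [6]. We denote quantities on this curve by bars, regard them as functions of $\psi$, and define $\bar z$ by $F=0$.

The positive root satisfies $\bar Z\asymp\psi w$. The curve lies in the square $[e,w]^2$, because $\bar\xi,\bar\eta>e$ and $\bar\xi\bar\eta=Q$. Equation (4) then gives $\bar z+\psi\asymp\psi$.

For an explicit description, let $\omega(w)$, $w>1$, be the larger root of

$$
2w\,\omega^2+\left[(n-1)(n+2)w^2+(n-2)(n+3)\right]\omega+4(n-1)w(w-n-3)=0.\tag{17}
$$

Then $2m\bar Z=(n-1)w^2+2w\omega-n-3$, and

$$
\bar y=\frac{2-\omega}m,\qquad\bar r=\sqrt\varepsilon\,\varrho,\qquad\varrho=\left[\frac{m^2\left(\frac{n-1}4\right)^{n/2}}{(n-1)w^2+2w\omega-n-3}\right]^{\frac1{n+2}}.\tag{18}
$$

On the curve, the function $\Phi=(\Pi+\lambda Z)(\Pi+Z)-w^2Q$ vanishes and has derivatives

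$$
\partial_w\Phi=-wD/m,\qquad Z\partial_Z\Phi=w\left[2w\xi\eta-\Pi(\xi+\eta)\right].
$$

Let a dot on the curve denote $d/d\ln\bar r$. These derivatives, eq. (4) and the constancy of $\cal A$ and $\cal B$ give

$$
\dot\psi=-2(\bar z+\psi),\qquad w(\dot{\bar x}+\bar x)=m\bar\xi(\bar y-\bar z),\qquad w(\dot{\bar y}+\bar y)=m\bar\eta(\bar x-\bar z).\tag{19}
$$

Since $\omega$ is analytic in $1/w$ at $w=\infty$, both $\bar y$ and $\bar x-\bar z$ are ${\cal O}(\psi/w)$.

We define two numbers that depend only on $n$:

$$
I=\int_0^\infty\bar y\,\varrho\,d\varrho,\qquad K=\int_1^\infty\frac{\varrho\,\omega}{(n-1)w+\omega}\,\frac{d(\varrho\bar y)}{dw}\,dw.\tag{20}
$$

Both are positive (appendix B). Using $m\bar\eta=(n-1)w+\omega$ in eq. (19) and integrating by parts, we obtain

$$
\int_0^\infty(\bar x-\bar z)\,\varrho\,d\varrho=\frac{K-I}{n-1}.\tag{21}
$$

### C. Matching with an error bound

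Let $\gamma=|\ln({\cal A}/{\cal A}_0)|+|\ln({\cal B}/{\cal B}_0)|$ and $\beta=\gamma+|s|/\psi$. We follow the exact solution from $r=\Lambda r_0$ for as long as $\gamma$ and $q$ stay below a small fixed constant.

In this range, $|s|/\psi\le Cr^2|y|\le Cq$. Comparing with the curve at the same $\psi$, eqs. (16) and (4) give

$$
\frac Z{\bar Z}-1,\ \ \frac r{\bar r}-1={\cal O}(\beta),\qquad x-\bar x,\ \ y-\bar y,\ \ z-\bar z={\cal O}(\psi\beta).\tag{22}
$$

Hence $|y|+|x-z|\le C\psi(w^{-1}+\beta)$. Inserting this into the bound for $s$ and into eq. (8), we find

$$
\beta\le C\Big(\gamma+\frac qw\Big),\qquad|\dot\gamma|\le Cq\Big(\gamma+\frac1w\Big).
$$

Moreover, $\psi w\asymp{\cal A}_0r^{-n-2}$, so that

$$
q\asymp(r_0/r)^{\frac{n-2}2}\quad(r^2\le\varepsilon),\qquad q\asymp\varepsilon\,(\varepsilon/r^2)^{n/2}\quad(r^2\ge\varepsilon).\tag{23}
$$

Thus $\int q\,d\tau\le C$. Since $q/w\le Cr^2$, we also have $\int^r(q/w)\,d\tau\le C\min(r^2,\varepsilon)$. Gronwall's inequality with the initial data (15) yields

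$$
\gamma\le\beta\le C\min(r^2,\varepsilon).\tag{24}
$$

Choose first $\Lambda$ and then $\alpha$ large. Then eqs. (23) and (24) keep $q$ and $\gamma$ strictly below the fixed constant, so these estimates hold up to $r=\infty$.

We now integrate $y/P$, $(x-z)/P$ and $\dot{\cal B}/{\cal B}$ over $\tau$. We have $1/P=r^2/(1-q)$ and $d\tau=-d\psi/2(z+\psi)$. By eqs. (22)–(24), replacing all quantities by barred ones, with $1/P$ replaced by $\bar r^2$, costs ${\cal O}(q\min(r^2,\varepsilon))$ per unit $\tau$. The GB region contributes ${\cal O}(\alpha^{-1})$ to both the exact and the barred integrals. The total error is therefore ${\cal O}(E)$, where

$$
E=\varepsilon^2\quad(n=3,4,5),\qquad E=\alpha^{-1}\ln\alpha\quad(n=6),\qquad E=\alpha^{-1}\quad(n\ge7).
$$

In every case $E/\varepsilon\to0$. Equations (7), (20) and (21) now give

$$
\sqrt{a}\,\Big|_{r_0}=1-I\varepsilon+{\cal O}(E),\qquad\sqrt{b/f}\,\Big|_{r_0}=1+\frac{I-K}{n-1}\varepsilon+{\cal O}(E).\tag{25}
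$$

For the tension, we use the following identity on the curve, with bars omitted:

$$
\frac d{d\tau}\left[r^{n+4}wy(x+\psi)\right]=(n+4)r^{n+4}wx(x-z)-r^2\left[2{\cal A}-(n+4){\cal B}\right](x-z)+(n+2)r^2{\cal B}y .
$$

To verify it, put $\mu=uw-\Pi$ and write $\xi\eta=Q$ as $(n+2)\mu=m[u(x+y+\psi)-xy]$. By eq. (19), both sides equal

$$
r^{n+4}\left\{(n+2)\left[\mu(x+y-z)-wxy\right]+2wy(x-z)\right\}.
$$

The bracket under the derivative vanishes at both ends of the curve. Since $2{\cal A}_0-(n+4){\cal B}_0=(n-6){\cal B}_0$, integrating eq. (8) gives

$$
\ln\frac{{\cal B}_\infty}{{\cal B}_0}=\frac\varepsilon{n+4}\left[(n-6)\frac{K-I}{n-1}-(n+2)I\right]+{\cal O}(E).\tag{26}
$$

### D. Physical quantities

The temperature is $T_{\rm H}=r_0x_0\sqrt{b/f}\,|_{r_0}/2\pi$. Combining eqs. (25) and (26) with the Smarr formula, we obtain the following.

**Theorem 2.** *Let $n\ge3$, and let $I,K>0$ be given by eqs. (17), (18) and (20). As $\alpha\to\infty$,*

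$$
\begin{aligned}
M&=\frac{m\Omega_mL\,\alpha r_0^n}{16\pi G}\left[1-\frac{\varepsilon}{n-1}\Big((n-2)I+\frac{n+2}{n+4}K\Big)+{\cal O}(E)\right],\\
{\cal T}&=\frac{m\Omega_m\,\alpha r_0^n}{16\pi G(n-1)}\left[1-\frac{\varepsilon}{n-1}\Big((n-2)I-\frac{n-6}{n+4}K\Big)+{\cal O}(E)\right],\\
T_{\rm H}&=\frac{n-2}{8\pi r_0}\left[1+\frac{I-K}{n-1}\,\varepsilon+{\cal O}(E)\right],\\
S&=\frac{m\Omega_mL\,\alpha r_0^{n+1}}{2G(n-1)}\left[1-I\varepsilon+{\cal O}(E)\right],\\
N&=\frac1{n-1}\left[1+\frac{2(n-2)K}{(n-1)(n+4)}\,\varepsilon+{\cal O}(E)\right].
\end{aligned}
$$

*In particular, $N>1/(n-1)$ for all sufficiently large $\alpha$.*

The prefactors are the results of ref. [6]. The corrections satisfy the first law, which was not used in their derivation. The numerical curves of ref. [6] show $N$ rising toward $1/(n-1)$ after a minimum. Theorem 2 shows that $N$ eventually exceeds this value and approaches it from above.

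## V. Large $\alpha$: $n=2$ case

For $n=2$, the equations for $(P,x)$ are analytic in $1/\psi=r^2/(1-r^2P)$ at $1/\psi=0$. In that limit they reduce to

$$
\dot P=2(z-P),\qquad\dot x=y-x-\frac{x(x-z)}P,\qquad y=\frac{P(2-x)}{x+P},\qquad z=2-x-y,
$$

and $x_0\to1$. The orbit leaving the horizon is the leading GB solution of ref. [6],

$$
y=P=\tfrac23\left(1-r_0^3/r^3\right),\qquad x=z=1-P/2 .
$$

On any range $r_0\le r\le\Lambda r_0$, the exact orbit differs from it by ${\cal O}(r_0^2)$. There, $y/P-1$ and $(x-z)/P$ are also ${\cal O}(r_0^2)$.

Put $W=(P-\frac23,\,x-\frac23)$. Near $W=0$ and $r=0$, the exact system is analytic in $(W,r^2)$ and has the form

$$
\dot W=-3W+{\cal O}(|W|^2+r^2).\tag{27}
$$

The Briot-Bouquet theorem in the variable $r^2$ gives a unique analytic solution $W_*={\cal O}(r^2)$. On this solution, $a,b\propto r^2$ at leading order as $r\to0$. The constant (9) therefore vanishes, and $x=y$.

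At small $r$, the orbit $W_*$ lies in $\cal R$. By sections III C and III D, it extends to infinity and has the asymptotic form (1), with

$$
a=b,\qquad{\cal A}_\infty={\cal B}_\infty=:{\cal A}_*>0 .
$$

Define $k>0$ by $\sqrt a\simeq kr$ as $r\to0$.

Now fix $\Lambda$ large and $r_1$ small. By eq. (27), the black string orbit remains near $W=0$ on $\Lambda r_0\le r\le r_1$, and satisfies $|W-W_*|\le C(r_0/r)^2$. So it converges to $W_*$ at $r_1$ as $r_0\to0$, and its asymptotic data converge as well.

The same bounds show that the integrals of $y/P-1$ and $(x-z)/P$ from $r_0$ to $r_1$ converge to those of $W_*$ from $0$ to $r_1$. By eq. (7), $\sqrt a/r_0\to k$ and $\sqrt{b/f}\to\sqrt{3/2}\,k$ at the horizon. Restoring $\alpha_{\rm GB}$, we obtain the following.

**Theorem 3.** *Let $d=6$ and fix $\alpha_{\rm GB}$. As $\alpha\to\infty$, the black strings converge, locally uniformly in $r>0$, to a horizonless solution with $a=b$. This solution has $f\simeq r^2/12\alpha_{\rm GB}$ as $r\to0$. With the positive numbers ${\cal A}_*$ and $k$ defined above,*

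$$
\frac ML,\ {\cal T}\to\frac{\Omega_3{\cal A}_*\alpha_{\rm GB}}{\pi G},\qquad1-N\simeq\Big(\frac3{8\alpha}\Big)^{3/2}\frac{k^2}{{\cal A}_*},
$$

$$
T_{\rm H}\simeq\frac{\sqrt6\,k}{16\pi\alpha r_0},\qquad S\simeq\frac{3k\,\Omega_3Lr_0^3\sqrt\alpha}{4G}.
$$

This proves the scaling laws estimated in ref. [6] and expresses all their coefficients through a single limiting solution.

## VI. Summary

We have constructed the uniform EGB black string for all $d\ge6$ and all positive couplings. The main points are as follows.

- The angular field equation is symmetric and affine in three curvatures. This gives the evolution law (12) for the running tension.
- The running tension stays positive, and this keeps the field equation regular from the horizon to infinity.
- For $d\ge7$, the first large $\alpha$ correction is fixed by the two integrals (20), and the relative tension approaches its limit from above.
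- For $d=6$, the family ends on a boost-invariant string of positive mass per unit length.

We have not found closed forms for $k$ and ${\cal A}_*$, and we have not addressed stability or negative couplings. The case $d=5$ needs a different region, because the corner value (10) becomes negative for $w>\sqrt2$. At the horizon, this threshold is $\alpha_{\rm GB}/r_0^2=(\sqrt2-1)/4$, exactly where ref. [3] finds a loss of hyperbolicity. It would be interesting to see whether eq. (10) also controls hyperbolicity for $d\ge6$.

## Appendix A: Equations

The curvature operator is diagonal in the orthonormal coordinate frame. With $i,j$ labelling sphere directions, the sectional curvatures of the planes $ij,\ ti,\ \chi i,\ \rho i,\ t\chi,\ \rho t,\ \rho\chi$ are

$$
\psi,\quad-x,\quad-y,\quad-z,\quad-s,\quad-U''/U,\quad-V''/V .
$$

Write the EGB equation as ${\cal E}^\mu{}_\nu=0$. Each diagonal component $-{\cal E}^\mu{}_\mu$ has two parts. The first is the sum of these curvatures over the planes not containing $\mu$. The second is $4\alpha_{\rm GB}=1/n$ times the sum of their products over unordered pairs of such planes with no common direction. Counting gives

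$$
-{\cal E}^\rho{}_\rho=m\left[\tfrac n2\psi+\tfrac{(n-1)(n-2)}8\psi^2-u(x+y)+xy\right]-ws=m(\xi\eta-Q)-ws .
$$

The components ${\cal E}^\chi{}_\chi$ and ${\cal E}^t{}_t$ follow by permuting $t,\chi,\rho$. These are eqs. (2). The angular component is

$$
\begin{aligned}
-{\cal E}^i{}_i={}&\tfrac{n(n-1)}2\psi+\tfrac{(n-1)(n-2)(n-3)}8\psi^2-\left[n+\tfrac{(n-1)(n-2)}2\psi\right](x+y+z)\\
&+(n-1)(xy+yz+zx)-\zeta s-\eta\frac{U''}U-\xi\frac{V''}V .
\end{aligned}
$$

It rearranges to $w\,{\cal E}^i{}_i=\zeta{\cal E}^\rho{}_\rho+\eta{\cal E}^\chi{}_\chi+\xi{\cal E}^t{}_t+F$, which gives eq. (3).

The system (5)–(6) imposes ${\cal E}^\rho{}_\rho={\cal E}^\chi{}_\chi=F=0$. The Bianchi identity then reduces to $x\,{\cal E}^t{}_t+mP\,{\cal E}^i{}_i=0$, that is, $(wx+mP\xi)\,{\cal E}^t{}_t=0$. Hence all components vanish.

## Appendix B: Signs of the integrals

Let $n\ge3$, and put $j=n-1$, $\ell=n+3$ and $v=1/w\in(0,1)$. Equation (17) reads

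$$
\Gamma(\omega):=2v\omega^2+\left[j(n+2)+(n-2)\ell v^2\right]\omega+4j(1-\ell v)=0 .
$$

We have $\Gamma(-1)<0$ and $\Gamma(2)=2(1-v)[j(n+4)-(n-2)\ell v]>0$. Hence $-1<\omega<2$, so $\bar y>0$ and $I>0$.

From $\Gamma(0)=4j(1-\ell v)$, the root $\omega$ has the sign of $\ell-w$. Also,

$$
\omega_v:=\frac{d\omega}{dv}=\frac{4j\ell-2\omega^2-2(n-2)\ell v\omega}{j(n+2)+(n-2)\ell v^2+4v\omega}>0 .
$$

We split the integral $K$ at $w=\ell$.

**The range $1<w<\ell$.** Both $\omega$ and $\varrho$ decrease with $w$, the latter by eq. (19). So the factor $\varrho\omega/(jw+\omega)$ is positive and decreasing, and it vanishes at $w=\ell$. Since $\varrho^2\bar y\to0$ as $w\to1$, integration by parts shows that this range contributes positively.

**The range $w>\ell$.** Here $v<1/\ell\le1/6$ and $-1<\omega<0$. Therefore

$$
\omega_v\le\frac{4j\ell+2(n-2)|\omega|}{j(n+2)-\frac23|\omega|}\le\min\left\{\ell,\ \frac{2\ell(2-\omega)}{n+2}\right\}.
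$$

The function $2mv^2\bar Z=j+2v\omega-\ell v^2$ has derivative $2\omega+2v(\omega_v-\ell)<0$. So $-d\ln\bar Z/dv>2/v>2\ell$, and

$$
\frac{d\ln(\varrho\bar y)}{dv}>\frac{2\ell}{n+2}-\frac{\omega_v}{2-\omega}\ge0 .
$$

Thus $d(\varrho\bar y)/dw$ and $\omega$ are both negative, and the integrand of $K$ is positive in this range. We conclude that $K>0$.
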